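# A short proof of the bounds for unit perimeter triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goenka, Moore and White proved that the maximum number of unit perimeter triangles spanned by $n$ points in the plane is $O_\varepsilon(n^{9/4+\varepsilon})$ and $\Omega(n^{4/3})$. Their upper bound rests on the incidence theorem of Sharir and Zahl. We give a short direct proof, using only polynomial partitioning of finite point sets, Bézout's theorem and calculus. It also replaces $n^\varepsilon$ by a power of $\log n$. The lower bound follows from a single identity.

## 1. Introduction

Let $T(n)$ be the maximum number of non-degenerate triangles of perimeter $1$ spanned by $n$ points in the plane. Pach and Sharir proved $T(n)=O(n^{7/3})$ [7], and later $T(n)=O(n^{16/7})$ [8]. The best previous bounds that we know are those of Goenka, Moore and White [4, Theorem 1.1]:
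$$T(n)=\Omega(n^{4/3}),\qquad T(n)=O_\varepsilon(n^{9/4+\varepsilon})\quad\text{for every }\varepsilon>0.$$
We prove the following slightly stronger statement.

**Theorem.** *We have $T(n)=\Omega(n^{4/3})$ and $T(n)=O\big(n^{9/4}(\log n)^{\gamma}\big)$ for an absolute constant $\gamma$.*

**What is new.** The upper bound in [4] is obtained by substituting into the Sharir–Zahl theorem [9], which contains the difficulty. The proof of that theorem has three stages. It first cuts the curves into pseudo-segments, using depth-cycle elimination and a separate bound on tangencies. It then deduces a weak incidence bound. Finally, it amplifies that bound by partitioning the parameter space of the curves.

We replace these stages by one averaging induction. No incidence theorem, pseudo-segment cutting, crossing lemma, tangency bound or partition of a parameter space is needed.

The new idea is to count *chords*, that is, pairs of consecutive points on a curve. A set with $kn^2$ triangles gives $kn^2$ elliptic arcs, with on average at least $k$ arcs per ellipse and $\Omega(k^3)$ arcs per chord. We show that a family with $k$ arcs per ellipse and $\mu\ge k$ arcs per chord has at least $\mu^2k^3$ arcs, up to logarithmic factors. Hence $k^9\lesssim kn^2$, so $k\lesssim n^{1/4}$.

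For the lower bound we use the composite of the two maps in [4], applied to Elekes's grid [2]. One identity replaces the two lemmas of [4] on parabolas and ellipses.

**Borrowed ideas.** The reduction to ellipses is due to Pach and Sharir [8]. Lifting curves by their slope is due to Ellenberg, Solymosi and Zahl [3]. Sharir and Zahl [9] observed that two arcs meeting twice lift to a depth cycle. Aronov and Sharir [1] introduced recursive partitioning with a quantity that is monotone around such a cycle. Our Lemma 2 is a version of that argument based on signs of derivatives, as in Thom's lemma. The planar partition in Section 6 is used as in [6].

**Tools.** Write $Z(Q)$ for the real zero set of a polynomial $Q$. The *cells* of $Q$ are the connected components of the complement of $Z(Q)$. We use two standard theorems.

* **Polynomial partitioning** (Guth and Katz [5, Theorem 4.1]; see also [6]). There is an absolute constant $C\ge1$ with the following property. For $d\in\{2,3\}$, every finite $X\subset\mathbb R^d$ and every real $D\ge1$, there is a nonzero polynomial of degree at most $D$ each of whose cells contains at most $C|X|/D^d$ points of $X$.
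* **Bézout's theorem.** A nonzero polynomial in two variables of degree at most $D$ vanishes identically on at most $D/2$ ellipses. It has at most $2D$ zeros on every other ellipse.

By scaling, we count triangles of perimeter $2$. Logarithms are natural.

## 2. The lower bound

Identify the plane with $\mathbb C$ and put $\Phi(u)=u^2/(1+|u|^2)$. Suppose that $\operatorname{Im}(u\bar v)=1$. Then
$$\Phi(u)-\Phi(v)=\frac{u^2-v^2+uv(u\bar v-\bar uv)}{(1+|u|^2)(1+|v|^2)}=\frac{(u+iv)^2}{(1+|u|^2)(1+|v|^2)}.$$
Since $|u+iv|^2=|u|^2+|v|^2+2$, this gives
$$|\Phi(u)-\Phi(v)|=\frac1{1+|u|^2}+\frac1{1+|v|^2}=2-|\Phi(u)|-|\Phi(v)|.$$
So the triangle with vertices $0,\Phi(u),\Phi(v)$ has perimeter $2$.

For integers $1\le x,a\le m$ and $1\le b\le m^2$, take
$$u=x+i(ax+b),\qquad v=\frac{1+ia}{b}.$$
These are $m^4$ distinct pairs with $\operatorname{Im}(u\bar v)=1$. They use at most $2m^3$ values of $u$ and $m^3$ values of $v$, and each satisfies $0<\arg v<\arg u<\pi/2$. The map $\Phi$ doubles arguments and is injective on the open first quadrant. We therefore obtain $m^4$ distinct non-degenerate triangles on at most $3m^3+1$ points. Taking $m=\lfloor((n-1)/3)^{1/3}\rfloor$ gives $T(n)=\Omega(n^{4/3})$. ∎

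## 3. Ellipses, arcs and chords

Fix a set $P$ of $n$ points. For $a,b\in P$ with $0<|ab|<1$, let
$$E_{ab}=\{p:\ |pa|+|pb|=2-|ab|\},$$
and let $\mathcal E$ be the set of these ellipses. The semi-axes $A>B$ of $E_{ab}$ satisfy $A=1-|ab|/2$ and $B^2=A^2-(1-A)^2=2A-1$. Thus
$$4A^2=(1+B^2)^2.\tag{1}$$

**Lemma 1.** *There is an absolute constant $K$ such that at most $K$ ellipses of $\mathcal E$ pass through any four distinct points.*

*Proof.* Suppose the points lie on an ellipse with quadratic equation $F=0$. They form a convex quadrilateral. Let $G$ be the product of the linear equations of its diagonals, which cross at a point $o$ with $F(o)\ne0$. If a quadratic $F_1$ vanishes at the four points, then $F_1-\frac{F_1(o)}{F(o)}F$ vanishes at three points of each diagonal, so it is a constant multiple of $G$. Hence every other ellipse through the four points has an equation $G+tF=0$.

Let $H_t$ be the symmetric matrix of the quadratic part of $G+tF$. When $H_t$ is invertible, complete the square:
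$$(G+tF)(p)=(p-p_t)^{\mathsf T}H_t(p-p_t)-r_t.$$
Let $\lambda_1,\lambda_2$ be the eigenvalues of $r_tH_t^{-1}$. For an ellipse these are the squared semi-axes. The expression
$$\Psi(t)=\big(4\lambda_1-(1+\lambda_2)^2\big)\big(4\lambda_2-(1+\lambda_1)^2\big)$$
is symmetric in $\lambda_1,\lambda_2$, so it is a rational function of $t$ of bounded degree. By (1), it vanishes whenever $G+tF=0$ is an ellipse of $\mathcal E$. But $G=0$ is a pair of crossing lines, so $H_0$ is invertible, $r_0=0$ and $\Psi(0)=1$. Hence $\Psi$ has a bounded number of zeros. ∎

Remove the leftmost and rightmost points of each ellipse in $\mathcal E$. This leaves two halves, each the graph of a smooth function. An **arc** is a closed piece of a half between two consecutive points of $P$. Its **chord** is its pair of endpoints. An arc is determined by its ellipse and its chord. An ellipse containing $j$ points of $P$ carries between $j-4$ and $j$ arcs.

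The **lift** of a graph $y=f(x)$ is the space curve $(x,f(x),f'(x))$. The lift of an ellipse is the union of the lifts of its halves.

On the lift of an ellipse $F=0$ we have $z=-F_x/F_y$. If a polynomial $R(x,y,z)$ has degree $e\le D$, then $F_y^eR(x,y,-F_x/F_y)$ is a polynomial of degree at most $2D$. So Bézout's theorem gives:

> $(*)$ A polynomial in $x,y,z$ of degree at most $D$ either vanishes on the whole lift of an ellipse or has at most $4D$ zeros on it.

## 4. Arcs with the same chord stay together

Let $Q(x,y,z)$ be a nonzero polynomial of degree $\ell$ in $z$, and put $Q_j=\partial_z^jQ$. Then $Q_\ell$ is a nonzero polynomial in $x,y$ alone. Call an arc **steady** if each of $Q_0,\dots,Q_\ell$ has constant sign ($-1$, $0$ or $1$) on its lift, and the sign of $Q_\ell$ is not $0$.

**Lemma 2.** *The lifts of two distinct steady arcs with the same chord are contained in a single cell of $Q$.*

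*Proof.* The arcs are graphs of functions $f,g$ that agree at both endpoints. They lie on different ellipses, so $f-g$ has finitely many zeros. Choose consecutive zeros $s<t$, and name the functions so that $f>g$ on $(s,t)$. Then $f'(s)\ge g'(s)$ and $f'(t)\le g'(t)$.

Form a closed loop $L$ as follows. Follow the lift of $f$ from $s$ to $t$, move in the $z$-direction to the lift of $g$, follow that lift back to $s$, and move in the $z$-direction to the starting point. *Both vertical moves go upward*, though they may have length zero.

We show by descending induction on $j$ that $Q_j$ has no zero on $L$. The case $j=0$ proves the lemma, because $L$ is connected and $Q$ has constant sign on each lifted arc.

For $j=\ell$ the claim holds because $Q_\ell$ is independent of $z$ and nonzero on both arcs. Suppose that $Q_{j+1}$ has no zero on $L$. Replacing $Q$ by $-Q$ if necessary, assume that $Q_{j+1}>0$ on $L$. Then $Q_j$ is strictly increasing along the vertical moves, and its sign is constant along the two lifts. So its sign never decreases as we go around $L$, and must be constant on $L$.

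Suppose this sign is $0$. Then the vertical moves have length zero, so $f'(s)=g'(s)$. By the implicit function theorem, near $(s,f(s),f'(s))$ the equation $Q_j=0$ has the form $z=h(x,y)$ with $h$ smooth. Thus $f$ and $g$ both solve $y'=h(x,y)$ just to the right of $s$, and $f(s)=g(s)$. By uniqueness of solutions they coincide there, contradicting $f>g$. ∎

## 5. Rich families of arcs are large

Consider a family of $J\ge1$ arcs that lie on $N$ distinct ellipses and have $M$ distinct chords. Call it **$(k,\mu)$-rich** if $J\ge kN$ and $J\ge\mu M$.

**Proposition 3.** *There are absolute constants $c,\kappa>0$ such that, for all real $\mu\ge k\ge4$, every $(k,\mu)$-rich family satisfies*
$$J\ \ge\ \frac{c\,\mu^2k^3}{(\log k)^\kappa}.$$

*Proof.* Put $c=1/(4K\cdot576^3)$ and define $\kappa$ by $2^\kappa=16\cdot24^3C$. We use induction on $\lfloor k\rfloor$.

**Base case: $k\le576$.** If an ellipse carries $j$ arcs of the family, then any one of them is disjoint from at least $j-3$ of the others. So there are at least $J-3N\ge J/4$ pairs of disjoint arcs on a common ellipse. Such a pair is determined by its two chords and its ellipse, and the two chords consist of four distinct points. Lemma 1 gives
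$$J/4\le KM^2\le KJ^2/\mu^2 .$$
Thus $J\ge\mu^2/(4K)\ge c\mu^2k^3$, which suffices since $\log k>1$.

**Induction step: $k>576$.** Put $D=\sqrt k/24>1$. Choose $J$ distinct points, one on each lifted arc, and partition them with a polynomial $Q$ of degree at most $D$. Each cell then contains at most $CJ/D^3$ whole lifted arcs.

In the notation of Section 4, delete the following arcs, in order.

1. Arcs on whose lift some $Q_j$ has non-constant sign. There are at most $2D$ polynomials $Q_j$, and a point of an ellipse lies on at most two of its arcs. By $(*)$, this deletes at most $2D\cdot4D\cdot2\cdot N=16D^2N$ arcs.
2. Arcs on ellipses contained in the plane curve $Q_\ell=0$. There are at most $D$ such ellipses, so this deletes at most $DM$ arcs. All remaining arcs are steady.
3. Arcs that now share their chord with no other remaining arc. This deletes at most $M$ arcs.

Since $N,M\le J/k$, we have deleted at most $18D^2J/k<J/2$ arcs. By Lemma 2, each surviving arc lifts into a cell, and survivors with the same chord lift into the same cell.

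Group the survivors by cell. Let $J_i,N_i,M_i$ be the numbers of arcs, ellipses and chords in the $i$th nonempty group. Each chord occurs in at most one group. By $(*)$, the lift of an ellipse meets at most $4D+2\le6D$ cells. Therefore
$$\sum_i\Big(\sqrt k\,N_i+\frac\mu4M_i\Big)\le 6D\sqrt k\,N+\frac{\mu M}4=\frac{kN+\mu M}4\le\frac J2\le\sum_iJ_i .$$
So some group has $J_i\ge\sqrt k\,N_i+\frac\mu4M_i$, and this group is $(\sqrt k,\mu/4)$-rich. Since $\mu/4\ge\sqrt k\ge4$, the induction hypothesis applies to it:
$$\frac{24^3C\,J}{k^{3/2}}=\frac{CJ}{D^3}\ \ge\ J_i\ \ge\ \frac{c\,(\mu/4)^2k^{3/2}}{(\frac12\log k)^\kappa}.$$
By the choice of $\kappa$, this is the required inequality. ∎

## 6. The upper bound

Suppose that $P$ spans $T=kn^2$ triangles of perimeter $2$. Clearly $k\le n$, and we may assume $k\ge5\sqrt C$.

Every side of such a triangle is shorter than $1$, and each vertex lies on the ellipse of $\mathcal E$ whose foci are the other two vertices. An ellipse determines its foci, so this gives $3T$ distinct point–ellipse incidences. Since $|\mathcal E|\le n^2/2$, there are at least $3T-2n^2\ge2T$ arcs.

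Partition $P$ in the plane with a polynomial $R$ of degree at most $D=k/5$. An ellipse not contained in $Z(R)$ has at most $4D$ arcs that meet $Z(R)$. At most $D$ ellipses are contained in $Z(R)$, and each has at most $n$ arcs. So at most $4Dn^2+Dn\le T$ arcs meet $Z(R)$.

We can therefore choose exactly $T$ arcs that avoid $Z(R)$. They lie on at most $n^2$ ellipses. Each has both endpoints in one cell of $R$, so the number of their chords is at most
$$n\cdot\frac{Cn}{D^2}=\frac{25Cn^2}{k^2}.$$
Thus the chosen family is $(k,\mu)$-rich with $\mu=k^3/(25C)\ge k$. Proposition 3 gives
$$kn^2\ \ge\ \frac{c}{(25C)^2}\cdot\frac{k^9}{(\log n)^\kappa}.$$
Hence $k=O\big(n^{1/4}(\log n)^{\kappa/8}\big)$, and so $T=O\big(n^{9/4}(\log n)^{\kappa/8}\big)$. This completes the proof of the Theorem. ∎

## References

[1] B. Aronov and M. Sharir, Almost tight bounds for eliminating depth cycles in three dimensions, *Discrete Comput. Geom.* 59 (2018), 725–741.

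[2] G. Elekes, Sums versus products in number theory, algebra and Erdős geometry, in *Paul Erdős and his Mathematics II*, Bolyai Soc. Math. Stud. 11 (2002), 241–290.

[3] J. S. Ellenberg, J. Solymosi and J. Zahl, New bounds on curve tangencies and orthogonalities, *Discrete Analysis* (2016), Paper 18.

[4] R. Goenka, K. Moore and E. P. White, Improved estimates on the number of unit perimeter triangles, arXiv:2304.03920 (2023).

[5] L. Guth and N. H. Katz, On the Erdős distinct distances problem in the plane, *Ann. of Math.* 181 (2015), 155–190.

[6] H. Kaplan, J. Matoušek and M. Sharir, Simple proofs of classical theorems in discrete geometry via the Guth–Katz polynomial partitioning technique, *Discrete Comput. Geom.* 48 (2012), 499–517.

[7] J. Pach and M. Sharir, Repeated angles in the plane and related problems, *J. Combin. Theory Ser. A* 59 (1992), 12–22.

[8] J. Pach and M. Sharir, Geometric incidences, in *Towards a Theory of Geometric Graphs*, Contemp. Math. 342 (2004), 185–223.

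[9] M. Sharir and J. Zahl, Cutting algebraic curves into pseudo-segments and applications, *J. Combin. Theory Ser. A* 150 (2017), 1–35.
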